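# A short proof of the Chifan–Ioana theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chifan and Ioana proved that every subequivalence relation of a Bernoulli shift, and every quotient of one, splits into a hyperfinite part and countably many strongly ergodic parts. We give a short proof for all countable groups, without operator algebras. Parseval's identity and martingale convergence produce explicit almost invariant probability measures on the classes, and the Connes–Feldman–Weiss theorem finishes the proof.

## 1. Introduction

All equivalence relations below are countable, Borel and measure preserving, on standard probability spaces. Null sets are ignored. We write $[x]_{\mathcal R}$ for the class of $x$ and $[\mathcal R]$ for the full group.

A sequence of sets $(A_n)$ is *asymptotically invariant* if $\mu(\phi A_n\triangle A_n)\to0$ for all $\phi\in[\mathcal R]$. The relation is *strongly ergodic* if this forces $\mu(A_n)(1-\mu(A_n))\to0$. As in [CI], a relation $\mathcal R'$ on $(X',\mu')$ is a *quotient* of $\mathcal R$ if there is a measure preserving map $p:X\to X'$ that sends $[x]_{\mathcal R}$ bijectively onto $[p(x)]_{\mathcal R'}$ for almost every $x$.

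**Theorem** (Chifan–Ioana [CI, Theorem 1]). *Let $\Gamma$ be a countable group, let $\mathcal S$ be the orbit relation of the Bernoulli action $\Gamma\curvearrowright([0,1],\mathrm{Leb})^\Gamma$, and let $\mathcal R\subset\mathcal S$ be a subequivalence relation. There is a countable partition $\{X_i\}_{i\ge0}$ into $\mathcal R$-invariant measurable sets such that $\mathcal R|X_0$ is hyperfinite and $\mathcal R|X_i$ is strongly ergodic for each $i\geq1$. The same holds for every quotient of $\mathcal R$.*

### Previous proofs

The proof in [CI] uses Popa's deformation/rigidity theory. It combines a free product deformation of the crossed product von Neumann algebra, a weak containment of bimodules, Popa's spectral gap argument [Po], intertwining by bimodules, and Ioana's theorem locating rigid subalgebras of wreath products [Io]. Strong ergodicity needs a further lemma on central sequences. Houdayer's exposition [Ho] and the generalizations by Boutonnet [Bo] and Marrakchi [Ma] also use von Neumann algebras.

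Other methods are known for restricted classes of groups. Ozawa's earlier $C^*$-algebraic work [Oz] covers exact groups. Csóka, Mester and Pete [CMP] sought a probabilistic approach and obtained one for free groups, using entropy inequalities. Frączyk [Fr] treated all exact groups through infinitesimal containment and entropy support maps. These last two papers prove stronger, quantitative statements in their settings.

### What is new

The proof is new, and to my knowledge it is the first for arbitrary $\Gamma$ that avoids operator algebras. It occupies Sections 2–4. One proposition gives both the countability of the non-hyperfinite components and their strong ergodicity. The operator-algebraic Theorem 2 of [CI] is neither used nor reproved. Section 5 is a supplement, which extends the argument to the more general Theorem 7 of [CI].

The idea is as follows. Where strong ergodicity fails, there are finite colourings of the space that are almost $\mathcal R$-invariant but very sensitive to a small noise. Fix a point $x$ and expand the colour of its noisy copy as a Fourier series *in the noise*. The squared coefficients give the law of a random finite set of coordinates, which is nonempty with high probability. This set marks a random point of the orbit of $x$, and equivalent points mark with almost the same law. That gives amenability.

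Several ingredients have antecedents. Playing a small perturbation against nonamenability is Popa's spectral gap principle [Po], as used in [CI]. The random set is a version of the spectral sample from the theory of noise sensitivity [BKS]. Kechris and Tsankov [KT] use the product basis to relate almost invariant vectors of Bernoulli shifts to amenability, and Frączyk [Fr] assigns point-dependent weights to coordinates using entropy. Combining the terms of an asymptotically invariant sequence goes back to Jones and Schmidt [JS].

### Standard facts used

We use two general theorems on equivalence relations. Neither involves Bernoulli shifts.

* **Feldman–Moore** [FM]. Every $\mathcal R$ is the union of the graphs of countably many elements of $[\mathcal R]$.
* **Connes–Feldman–Weiss** ([CFW]; see [KM, §§9–10] for this form). Call $\mathcal R$ *amenable* if there are probability measures $\lambda_x^k$ on $[x]_{\mathcal R}$, measurable in $x$, such that $\|\lambda^k_x-\lambda^k_w\|_1\to0$ as $k\to\infty$ for almost every $x$ and every $w\in[x]_{\mathcal R}$. Amenable relations are hyperfinite.

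The original proof also obtains hyperfiniteness from [CFW].

## 2. Noise

Using binary expansions, identify $[0,1]^\Gamma$ with
$$X=\{\pm1\}^I,\qquad I=\Gamma\times\mathbb N,$$
carrying the uniform product measure $\mu$. The group acts by $\gamma(h,j)=(\gamma h,j)$ and $(\gamma x)_{\gamma i}=x_i$. For the coordinatewise product on $X$ we have $\gamma(xz)=(\gamma x)(\gamma z)$.

Fix $0<\rho<1$. Let $x,z,z'$ be independent random points of $X$, where $x$ has law $\mu$ and the coordinates of $z$ and $z'$ are independent signs of mean $\rho$. The two *noisy copies*
$$y=xz,\qquad y'=xz'$$
each have law $\mu$. For every Borel set $B$,
$$\mathbb P(x\in B,\ y\notin B)\longrightarrow0\qquad\text{as }\rho\to1. \tag{1}$$
Indeed, if $C$ depends on only $d$ coordinates, this probability is at most $2\mu(B\triangle C)+d(1-\rho)$, and such sets $C$ approximate $B$.

A set *separates* two points if it contains exactly one of them.

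**Lemma.** *Suppose $1_{A_n}\to t1_Y$ weakly in $L^2(\mu)$, where $0<t<1$. Then, almost surely on the event $\{y\in Y\}$, some $A_n$ separates $y$ from $y'$.*

*Proof.* The pairs $(y_i,y_i')$ are independent, and each consists of two fair signs with correlation $\rho^2$. Expand real functions $u,v\in L^2(\mu)$ in the Walsh basis $\prod_{i\in F}x_i$, where $F$ runs over the finite subsets of $I$. This gives
$$\mathbb E\big(u(y)-v(y')\big)^2=\sum_F\Big(\hat u(F)^2+\hat v(F)^2-2\rho^{2|F|}\hat u(F)\hat v(F)\Big)\ \ge\ (1-\rho^2)\operatorname{Var}u, \tag{2}$$
since each summand is at least $(1-\rho^{2|F|})\hat u(F)^2$.

Let $E$ be the event that some $A_n$ separates $y$ from $y'$. Fix a finite $K\subset I$ and condition on the restrictions $y_K,y_K'$. Apply (2), on the remaining coordinates, to $u=1_{A_n}(y_K,\cdot)$ and $v=1_{A_n}(y'_K,\cdot)$. We obtain
$$\mathbb P(E\mid y_K,y'_K)\ge(1-\rho^2)\,b_n(1-b_n),\qquad b_n=\mathbb P(y\in A_n\mid y_K).$$
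Each value of $y_K$ defines a set of positive measure, so weak convergence gives $b_n\to a_K:=t\,\mathbb P(y\in Y\mid y_K)$. Hence
$$\mathbb P(E\mid y_K,y'_K)\ge(1-\rho^2)\,a_K(1-a_K).$$
Let $K$ increase to $I$. By martingale convergence, $1_E\ge(1-\rho^2)\,t(1-t)\,1_Y(y)$ almost surely. ∎

## 3. From noise to amenability

Call $(A_n)$ *eventually invariant* for $\mathcal R$ if, for almost every $x$ and every $w\in[x]_{\mathcal R}$, only finitely many $A_n$ separate $x$ from $w$. By Feldman–Moore and Borel–Cantelli, every asymptotically invariant sequence has an eventually invariant subsequence.

**Proposition.** *Let $\mathcal R\subset\mathcal S$, and let $Y$ be an $\mathcal R$-invariant set. Suppose some eventually invariant sequence satisfies $1_{A_n}\to t1_Y$ weakly, with $0<t<1$. Then $\mathcal R|Y$ is amenable.*

*Proof.* For $\gamma\in\Gamma$ put $D_\gamma=\{x:(x,\gamma x)\in\mathcal R\}$. At stage $k$ we use the noise parameter $\rho=k/(k+1)$. All limits are as $k\to\infty$, and we usually omit $k$ from the notation.

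**Step 1: a colouring.** Apply the Lemma to $(A_n)_{n\ge k}$. It gives $N\geq k$ such that
$$\mathbb P\big(y\in Y,\text{ and none of }A_k,\dots,A_N\text{ separates }y\text{ from }y'\big)\le 1/k .$$
The sets $A_k,\dots,A_N$ cut $X$ into finitely many cells. Label the cells by distinct standard basis vectors of a Euclidean space, and let $f(x)$ be the label of the cell containing $x$. Then
$$\mathbb P\big(x\in Y,\ f(y)=f(y')\big)\to0, \tag{3}$$
$$\mathbb P\big(x\in D_\gamma,\ f(\gamma y)\ne f(y)\big)\to0\qquad\text{for each }\gamma\in\Gamma. \tag{4}$$
To see this, use (1) to replace the conditions $x\in Y$ and $x\in D_\gamma$ by $y\in Y$ and $y\in D_\gamma$. The first probability is then at most $1/k$. The second is at most
$$\mu\{w\in D_\gamma:\text{ some }A_n\text{ with }n\ge k\text{ separates }w\text{ from }\gamma w\},$$
which tends to $0$ by eventual invariance.

**Step 2: a random finite set.** The functions
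$$\chi_F(z)=\prod_{i\in F}\frac{z_i-\rho}{\sqrt{1-\rho^2}}\qquad(F\subset I\text{ finite})$$
form an orthonormal basis of $L^2$ for the law of $z$, and $\chi_{\gamma F}(\gamma z)=\chi_F(z)$. For $x\in X$ define
$$c_x(F)=\mathbb E_z\big[f(xz)\chi_F(z)\big],\qquad \sigma_x(F)=|c_x(F)|^2 .$$
Since $|f|=1$, Parseval's identity shows that $\sigma_x$ is a probability measure on the finite subsets of $I$. Its mass at the empty set is
$$\sigma_x(\emptyset)=\mathbb E_{z,z'}\langle f(xz),f(xz')\rangle=\mathbb P\big(f(y)=f(y')\mid x\big).$$
So (3) says that
$$\int_Y\sigma_x(\emptyset)\,d\mu(x)\to0. \tag{5}$$

Since $\gamma z$ has the same law as $z$, we have $c_{\gamma x}(\gamma F)=\mathbb E_z[f(\gamma(xz))\chi_F(z)]$. By Cauchy–Schwarz and then Parseval,
$$\Big(\sum_F|\sigma_{\gamma x}(\gamma F)-\sigma_x(F)|\Big)^2\le4\sum_F|c_{\gamma x}(\gamma F)-c_x(F)|^2=8\,\mathbb P\big(f(\gamma y)\ne f(y)\mid x\big).$$
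So (4) gives
$$\int_{D_\gamma}\sum_F|\sigma_{\gamma x}(\gamma F)-\sigma_x(F)|\,d\mu(x)\to0. \tag{6}$$

**Step 3: a random point of the class.** Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. For $w\in\Gamma x$, let $r_x(w)$ be the first point of the list $\gamma_1w,\gamma_2w,\dots$ that lies in $[x]_{\mathcal R}$. The map $r_x$ depends only on the class $[x]_{\mathcal R}$. Define probability measures on this class by
$$\kappa_{x,F}=\frac1{|F|}\sum_{(h,j)\in F}\delta_{r_x(h^{-1}x)}\quad(F\neq\emptyset),\qquad\kappa_{x,\emptyset}=\delta_x,\qquad\lambda_x=\sum_F\sigma_x(F)\,\kappa_{x,F}.$$
They depend measurably on $x$.

Let $x\in D_\gamma$. Then $r_{\gamma x}=r_x$ and $(\gamma h)^{-1}\gamma x=h^{-1}x$, so $\kappa_{\gamma x,\gamma F}=\kappa_{x,F}$ for all $F\ne\emptyset$. Therefore
$$\|\lambda_{\gamma x}-\lambda_x\|_1\le\sum_F|\sigma_{\gamma x}(\gamma F)-\sigma_x(F)|+2\sigma_x(\emptyset). \tag{7}$$
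By (5) and (6), the right side tends to $0$ in $L^1(Y\cap D_\gamma)$. Along a diagonal subsequence it tends to $0$ almost everywhere on $Y\cap D_\gamma$, for all $\gamma$ simultaneously. Thus $\mathcal R|Y$ is amenable. ∎

## 4. Proof of the Theorem

**The Proposition passes to quotients.** Let $p$ be a quotient map from $\mathcal R$ to $\mathcal R'$, and let $Y'$ and $(A_n')$ satisfy the hypotheses of the Proposition for $\mathcal R'$. Their preimages satisfy the hypotheses for $\mathcal R$. So we obtain measures $\lambda^k_x$ witnessing the amenability of $\mathcal R|p^{-1}(Y')$. Average them over the fibres of $p$:
$$\bar\lambda^k_{w}=\mathbb E\big[p_*\lambda^k_x\mid p(x)=w\big]\qquad(w\in Y').$$
This is a probability measure on $[w]_{\mathcal R'}$.

Since $p$ is bijective on classes, each $\phi'\in[\mathcal R']$ lifts to some $\phi\in[\mathcal R]$ with $p\phi=\phi'p$. As $\phi$ preserves $\mu$, we have $\bar\lambda^k_{\phi'w}=\mathbb E[p_*\lambda^k_{\phi x}\mid p(x)=w]$. By bounded convergence,
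$$\|\bar\lambda^k_{\phi'w}-\bar\lambda^k_{w}\|_1\le\mathbb E\big[\|\lambda^k_{\phi x}-\lambda^k_x\|_1\mid p(x)=w\big]\to0$$
for almost every $w\in Y'$. The graphs of countably many $\phi'$ cover $\mathcal R'$, so $\mathcal R'|Y'$ is amenable.

**The decomposition.** Let $\mathcal T$ be $\mathcal R$ or a quotient of $\mathcal R$, and write $\mu$ for its measure. The measure algebra of $\mathcal T$-invariant sets splits into an atomless part and countably many atoms.

*Let $Y$ be the atomless part.* Repeated halving gives invariant sets $A_n\subset Y$ for which the Rademacher functions $2\cdot1_{A_n}-1_Y$ are pairwise orthogonal. Then $1_{A_n}\to\frac121_Y$ weakly, and $\mathcal T|Y$ is amenable by the Proposition.

*Let $Y$ be an atom on which $\mathcal T$ is not strongly ergodic.* There is an asymptotically invariant sequence $A_n\subset Y$ with $\mu(A_n)/\mu(Y)\to t\in(0,1)$. Passing to a subsequence, assume that it is eventually invariant and that $1_{A_n}$ converges weakly. The limit is fixed by $[\mathcal T]$ and $\mathcal T|Y$ is ergodic, so the limit is $t1_Y$. Again $\mathcal T|Y$ is amenable by the Proposition.

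Let $X_0$ be the union of these countably many disjoint invariant sets $Y$. By Connes–Feldman–Weiss, $\mathcal T$ is hyperfinite on each of them, hence on $X_0$. On each of the remaining atoms $X_1,X_2,\dots$ it is strongly ergodic. ∎

## 5. Supplement: generalized Bernoulli shifts

The same argument gives the extension stated in [CI, Theorem 7].

**Theorem′.** *Let $\Gamma$ act on a countable set $J$ with amenable stabilizers, and let $\mathcal S_0$ be a hyperfinite relation on a probability space $\Omega$. Let $\mathcal S_0\wr\Gamma$ be the relation on $\Omega^J$ generated by the shift and by moving single coordinates within their $\mathcal S_0$-classes. Then the Theorem holds with $\mathcal S_0\wr\Gamma$ in place of $\mathcal S$.*

*Proof.* **(a) Signed permutations.** Let a countable group $G$ act on a countable set $I$ with amenable stabilizers. Suppose it acts on $\{\pm1\}^I$ by maps $g\cdot x=s_g\,(gx)$, where $gx$ is the shift and $s_g\in\{\pm1\}^I$. We claim that the Proposition holds for subrelations of this orbit relation.

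Steps 1 and 2 are unchanged, because $g\cdot(xz)=(g\cdot x)(gz)$. For Step 3, fix in each orbit of $I$ a point $o$, a left Følner sequence $(\Phi_l)$ of its stabilizer, and elements $t_i$ with $t_io=i$. Let $m_i^l$ be the uniform measure on $t_i\Phi_l$. Since $t_{gi}^{-1}gt_i$ fixes $o$, we have $\|m^l_{gi}-gm^l_i\|_1\to0$ as $l\to\infty$.

For $F\ne\emptyset$, redefine $\kappa_{x,F}$ as the law of $r_x(h^{-1}\cdot x)$, where $i$ is uniform in $F$ and $h$ has law $m^l_i$. The right side of (7) gains the term
$$\sum_{F\neq\emptyset}\sigma_x(F)\max_{i\in F}\|m^l_{gi}-gm^l_i\|_1.$$
For fixed $k$ and $g$, its integral tends to $0$ as $l\to\infty$, by dominated convergence. Choose $l=l(k)$ so that the integral is at most $1/k$ for the first $k$ elements $g$ of $G$. This proves the claim.

**(b) Factors.** Call $\mathcal T'$ a *factor* of $\mathcal T$ if some measure preserving map $p$ sends classes into classes and every element of $[\mathcal T']$ lifts through $p$ to $[\mathcal T]$. These are the only properties of quotients used in Section 4. Factor maps compose, and any $\mathcal R'\subset\mathcal T'$ is a factor of $\mathcal T\cap(p\times p)^{-1}\mathcal R'$. So it suffices to show that $\mathcal S_0\wr\Gamma$ is a factor of an orbit relation as in (a).

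Let $\mathcal E$ be the relation on $C=\{\pm1\}^{\mathbb N}$ generated by the group $L$ that flips finitely many even coordinates. By Dye's classification [Dy], any two hyperfinite relations with infinite classes and atomless algebras of invariant sets are isomorphic. Thus $\mathcal S_0\times\mathcal E\cong\mathcal E$, and so $(\mathcal S_0\times\mathcal E)\wr\Gamma\cong\mathcal E\wr\Gamma$. The latter is the orbit relation of $G=(\bigoplus_JL)\rtimes\Gamma$ acting by signed permutations on $\{\pm1\}^{J\times\mathbb N}$. The stabilizers of coordinates are abelian-by-amenable, so (a) applies.

Finally, the projection $p:(\Omega\times C)^J\to\Omega^J$ is a factor map from $(\mathcal S_0\times\mathcal E)\wr\Gamma$ to $\mathcal S_0\wr\Gamma$. It clearly sends classes into classes. For the lifting property, take a countable group $H$ generating $\mathcal S_0$, acting trivially on $C$. Then $p$ is equivariant for $(\bigoplus_JH)\rtimes\Gamma$. Each $\phi'\in[\mathcal S_0\wr\Gamma]$ has the form $\phi'(w)=g(w)w$, with $g(w)$ in this group and measurable in $w$. It lifts to $\phi(x)=g(p(x))x$, which is a bijection because it maps the fibre over $w$ bijectively onto the fibre over $\phi'(w)$. ∎

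## References

[BKS] I. Benjamini, G. Kalai, O. Schramm, *Noise sensitivity of Boolean functions and applications to percolation*, Publ. Math. IHÉS 90 (1999), 5–43.

[Bo] R. Boutonnet, *On solid ergodicity for Gaussian actions*, arXiv:1201.1995.

[CI] I. Chifan, A. Ioana, *Ergodic subequivalence relations induced by a Bernoulli action*, Geom. Funct. Anal. 20 (2010), 53–67. Numbering follows the 2008 arXiv version.

[CFW] A. Connes, J. Feldman, B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981), 431–450.

[CMP] E. Csóka, P. Mester, G. Pete, *Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations*, arXiv:2512.07740.

[Dy] H. A. Dye, *On groups of measure preserving transformations I*, Amer. J. Math. 81 (1959), 119–159.

[FM] J. Feldman, C. C. Moore, *Ergodic equivalence relations, cohomology, and von Neumann algebras I*, Trans. Amer. Math. Soc. 234 (1977), 289–324.

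[Fr] M. Frączyk, *Infinitesimal containment and sparse factors of iid*, arXiv:2512.09301.

[Ho] C. Houdayer, *Invariant percolation and measured theory of nonamenable groups*, Séminaire Bourbaki no. 1039, arXiv:1106.5337.

[Io] A. Ioana, *Rigidity results for wreath product II₁ factors*, J. Funct. Anal. 252 (2007), 763–791.

[JS] V. F. R. Jones, K. Schmidt, *Asymptotically invariant sequences and approximate finiteness*, Amer. J. Math. 109 (1987), 91–114.

[KM] A. S. Kechris, B. D. Miller, *Topics in Orbit Equivalence*, Lecture Notes in Math. 1852, Springer, 2004.

[KT] A. S. Kechris, T. Tsankov, *Amenable actions and almost invariant sets*, Proc. Amer. Math. Soc. 136 (2008), 687–697.

[Ma] A. Marrakchi, *Solidity of type III Bernoulli crossed products*, arXiv:1601.03666.

[Oz] N. Ozawa, *A Kurosh type theorem for type II₁ factors*, Int. Math. Res. Not. 2006, Art. ID 97560.

[Po] S. Popa, *On the superrigidity of malleable actions with spectral gap*, J. Amer. Math. Soc. 21 (2008), 981–1000.
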